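# Pythagorean quadruples, quintuples and sextuples from one greatest common divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frisch and Vaserstein parametrized the Pythagorean $n$-tuples by one $n$-tuple of polynomials, with integer coefficients for $n=4,6$ and integer-valued for $n=5$. We give a short proof, based on a single greatest common divisor, which also covers their result on Descartes quadruples. For $n=5$ the proof yields integer coefficients and 12 parameters instead of 14. This answers a question they left open.

## Introduction

For $n\ge 3$, a Pythagorean $n$-tuple is an integer solution of
$$x_1^2+\cdots+x_{n-1}^2=x_n^2. \tag{1}$$
A tuple of polynomials in $m$ parameters *parametrizes* a set if the image of $\mathbb Z^m$ is exactly that set. The polynomials may have integer coefficients, or they may merely be *integer-valued*, that is, have rational coefficients and map $\mathbb Z^m$ into $\mathbb Z$.

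Through the change of variables
$$x_{n-1}=(u-v)/2,\qquad x_n=(u+v)/2, \tag{2}$$
Pythagorean $n$-tuples correspond to the integer solutions of
$$x_1^2+\cdots+x_{n-2}^2=uv \tag{3}$$
with $u\equiv v \pmod 2$.

Frisch and Vaserstein [FV1] showed that one triple of integer-valued polynomials parametrizes the Pythagorean triples, and that no triple with integer coefficients does. In [FV2] they found parametrizations with integer coefficients for quadruples (5 parameters), sextuples (9 parameters, one of which need only take the values $\pm1$) and Descartes quadruples (5 parameters). For quintuples they found an integer-valued parametrization in 14 parameters.

We prove all four results, keeping their numbering. Theorems 1, 2 and 4 recover the formulas of [FV2]. Theorem 3 replaces the formula for quintuples by a shorter one with integer coefficients, which to our knowledge is new.

There are two simplifications. First, [FV2] solves (3) by two descents under the action of $GL_2$ on primitive Hermitian matrices, the second of which has an exceptional terminal case. We use one greatest common divisor for both $n=4$ and $n=6$, with no primitivity assumption. Second, for quintuples [FV2] enforces $u\equiv v\pmod 2$ by interpolating between eight substitutions. We use a pair of dual lattices, on which the congruence holds automatically.

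The overall plan is that of [FV2]: solve (3), absorb norms from the scalar parameter, and obtain quintuples as sextuples with a zero entry. Other borrowed ideas are credited where they occur. No result from the references is assumed.

## 1. Quadruples

The classical formula for quadruples is complete only up to a permutation of the entries; see Carmichael [C], and Spira [Sp] for a treatment by Gaussian integers. Kocik [K] interprets this formula and its quaternionic analogue in terms of spinors. It is remarked in [FV2] that unique factorization of Gaussian integers and Hurwitz quaternions would give other proofs for $n=4,6$. We need only Bézout's identity.

For real quaternions $p,q$, write $\bar p$ for the conjugate and $N(p)=\bar pp$ for the norm. Write $\langle p,q\rangle=\operatorname{Re}(\bar pq)$ for the usual scalar product in the basis $1,i,j,k$. Thus
$$N(pq)=N(p)N(q),\qquad N(p+q)=N(p)+2\langle p,q\rangle+N(q).$$
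We identify a complex number with its two coordinates and a quaternion with its four. For $n=4,6$, equation (3) then reads $N(x)=uv$. Put
$$P(a,b)=\bigl(\bar ab,\ N(a),\ N(b)\bigr),\qquad 
F(a,b)=\Bigl(\bar ab,\ \frac{N(a)-N(b)}2,\ \frac{N(a)+N(b)}2\Bigr).$$
Then $P$ satisfies (3) identically, and $F$, its image under (2), satisfies (1) identically. Moreover,
$$P(da,db)=N(d)\,P(a,b). \tag{4}$$

**Definition.** Let $R$ be a subring of the quaternions which contains $1$, is closed under conjugation and has integer norms. We call $R$ *norm-Euclidean* if for all $p,d\in R$ with $d\neq0$ there is $q\in R$ with $N(d^{-1}p-q)<1$.

The inequality says that $N(p-dq)<N(d)$. Hence a nonzero right ideal of $R$ is generated by any of its elements of least positive norm. Also, $2\langle p,q\rangle=N(p+q)-N(p)-N(q)$ is an integer for all $p,q\in R$. Rounding coordinates shows that $\mathbb Z[i]$ is norm-Euclidean.

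**Proposition 1.** *Let $R$ be norm-Euclidean. The solutions $(x,u,v)\in R\times\mathbb Z\times\mathbb Z$ of $N(x)=uv$ are the triples $cP(a,b)$ with $a,b\in R$ and $c\in\mathbb Z$. If $i\in R$, then $c$ can be taken odd.*

*Proof.* All these triples are solutions. Conversely, a solution with $u=0$ has $x=0$ and equals $vP(0,1)$. If $u\ne0$, write $uR+xR=dR$, so that
$$u=da,\qquad x=db,\qquad d=u\alpha+x\beta$$
with $a,b,\alpha,\beta\in R$. Since $N(x)=uv$, we have $N(d)=uc$, where
$$c=uN(\alpha)+2\langle\alpha,x\beta\rangle+vN(\beta)\in\mathbb Z.$$
By (4),
$$u\cdot(x,u,v)=P(u,x)=P(da,db)=uc\,P(a,b),$$
and we cancel $u$.

If $i\in R$, then (4) with $d=1+i$ moves factors $2$ from $c$ into $(a,b)$. This makes $c$ odd unless $c=0$, and the zero solution is $1\cdot P(0,0)$. ∎

**Remark.** Expanding the norm of a Bézout combination is a standard device in quaternion arithmetic [CS, Chapter 5]. The closest argument we know is the proof by Machiavelo and Roçadas [MR, §3] of a theorem of Pall [P, Theorem 1]. There $u$ is odd and positive and $x$ is primitive modulo $u$, which forces $c=1$. Our observation is that, without these hypotheses, $N(d)/u$ is exactly the scalar parameter required.

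**Theorem 1.** *Let $a=y_1+y_2i$ and $b=y_3+y_4i$, where $y_4=y_1+y_2+y_3+2z$. Then $y_0F(a,b)$ is a quadruple of polynomials with integer coefficients in the 5 parameters $y_0,y_1,y_2,y_3,z$, and it parametrizes the Pythagorean quadruples.*

*Proof.* We have $y_4^2\equiv y_1^2+y_2^2+y_3^2 \pmod 2$ as polynomials, so $N(a)\pm N(b)$ has even coefficients. Thus $y_0F(a,b)$ has integer coefficients, and its values are Pythagorean quadruples.

Conversely, by (2) and Proposition 1, any Pythagorean quadruple is $cF(a,b)$ with $a,b\in\mathbb Z[i]$ and $c$ odd. Its last entry is an integer, so $N(a)+N(b)$ is even. The coordinates of $a$ and $b$ therefore have even total, which means that the last one has the form prescribed for $y_4$. ∎

## 2. Sextuples

Equation (3) with $n=6$ was solved by Dickson [D1, §106], and more briefly in [FV2] by descent over the Lipschitz quaternions. That ring is not norm-Euclidean, which causes the exceptional case in the descent. We apply Proposition 1 to the Hurwitz quaternions instead. We then return to integer coordinates by multiplying by a unit, a standard step also used in [MR, §3].

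**Definition.** Let $\omega=(1+i+j+k)/2$. The rings of *Lipschitz* and *Hurwitz* quaternions are
$$L=\mathbb Z+\mathbb Zi+\mathbb Zj+\mathbb Zk,\qquad H=L\cup(\omega+L).$$

A sum of four odd squares is $4$ modulo $8$, so the elements of $\omega+L$ have odd integer norm. Rounding coordinates puts every quaternion at distance less than $1$ from $L$, unless it already lies in $\omega+L$. Hence $H$ is norm-Euclidean.

**Proposition 2.** *The solutions $(x,u,v)\in L\times\mathbb Z\times\mathbb Z$ of $N(x)=uv$ are the triples $\pm P(a,b)$ with $a,b\in L$.*

*Proof.* All these triples are solutions. Conversely, Proposition 1 writes a given solution as $cP(a,b)$ with $a,b\in H$. By the four-square theorem, or by the remark below, $|c|=N(d)$ for some $d\in H$. By (4) we may therefore take $c=\pm1$.

Suppose that $a$ and $b$ are not both in $L$. Exchanging them replaces $(x,u,v)$ by $(\bar x,v,u)$, so we may assume $a\notin L$. Then $N(a)$ is odd, and $a=\varepsilon+2l$ with $l\in L$ and $\varepsilon=(\pm1\pm i\pm j\pm k)/2$. Put $a'=\bar\varepsilon a$ and $b'=\bar\varepsilon b$. By (4), $P(a',b')=P(a,b)$, and
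$$a'=1+(2\bar\varepsilon)l\in L,\qquad N(a)\,b'=a'\,\overline{a'}\,b'=\pm a'x\in L.$$
An odd multiple of an element of $\omega+L$ is never in $L$, so $b'\in L$ too. ∎

**Remark.** The appeal to the four-square theorem can be replaced by Proposition 1, as in the usual quaternionic proof of that theorem. Every prime $p$ divides some $1+s^2+t^2$. This is clear for $p=2$, and for odd $p$ each of $s^2$ and $-1-t^2$ takes $(p+1)/2$ values modulo $p$. Proposition 1 with $x=1+si+tj$ and $u=p$ gives $p=cN(a)$ and $x/c\in H$. Having a zero coordinate, $x/c$ lies in $L$, so $c=1$. Thus every prime, and hence every nonnegative integer, is a norm from $H$.

**Theorem 2.** *Let $a=y_1+y_2i+y_3j+y_4k$ and $b=y_5+y_6i+y_7j+y_8k$, where $y_8=y_1+\cdots+y_7+2z$. Then $y_0F(a,b)$ is a sextuple of polynomials with integer coefficients in the 9 parameters $y_0,\ldots,y_7,z$, and it parametrizes the Pythagorean sextuples. The values $y_0=\pm1$ suffice.*

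*Proof.* The coefficients are integers because $y_8^2\equiv y_1^2+\cdots+y_7^2\pmod 2$ as polynomials, and so the values are Pythagorean sextuples. Conversely, by (2) and Proposition 2, any Pythagorean sextuple is $\pm F(a,b)$ with $a,b\in L$ and $N(a)+N(b)$ even. The eight coordinates then have even total, as required. ∎

Formula (13) of [FV2] is this sextuple with the signs of $x_2,x_3,x_4$ reversed, so it has the same image.

## 3. Quintuples

We regard quintuples as sextuples with first entry zero. Since the first entry of $F(a,b)$ is $\langle a,b\rangle$, two conditions must be met together: $a$ and $b$ must be orthogonal, and $N(a)+N(b)$ must be even.

Orthogonality alone is handled in [FV2] by the following fact, whose main step is quoted there from [VS]. We include a proof.

**Proposition 3.** *The pairs $(s,t)\in\mathbb Z^4\times\mathbb Z^4$ with $s\cdot t=0$ are the pairs $(zr,Sr)$, where $z\in\mathbb Z$, $r\in\mathbb Z^4$ and $S$ is a skew-symmetric $4\times4$ integer matrix.*

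*Proof.* Skew-symmetry gives $r\cdot Sr=0$. Conversely, write $s=zr$ with $r$ primitive and $r\cdot t=0$. (If $s=0$, take $z=0$ and any primitive $r$ orthogonal to $t$.) Choose $w\in\mathbb Z^4$ with $w\cdot r=1$. Then $S=tw^{T}-wt^{T}$ satisfies $Sr=t$. ∎

To deal with parity we write $b=ai+e$. Since $ai$ is orthogonal to $a$ and has the same norm, the two conditions on $a,b\in L$ become $\langle a,e\rangle=0$ and $e\in D$, where
$$D=\{e\in H: N(e)\text{ is even}\}=\{e\in L:\ e\text{ has even coordinate sum}\}.$$
It is classical that $D$, the root lattice $D_4$, is dual to $H$. So we let $a$ range over all of $H$ and use Proposition 3 in dual bases. Explicitly, put
$$A(s)=s_1\omega+s_2i+s_3j+s_4k,\qquad B(t)=2t_1+t_2(i-1)+t_3(j-1)+t_4(k-1).$$
Comparing coordinates gives
$$A(\mathbb Z^4)=H,\qquad B(\mathbb Z^4)=D,\qquad \langle A(s),B(t)\rangle=s\cdot t. \tag{5}$$

**Theorem 3.** *Take as 12 parameters $y_0$, $z$, the four entries of a vector $r$, and the six entries above the diagonal of a skew-symmetric $4\times 4$ matrix $S$. Put $a=A(zr)$, $e=B(Sr)$ and*
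$$U=N(a),\qquad V=N(e)/2,\qquad \bar ae=m_1+m_2i+m_3j+m_4k.$$
*Then*
$$y_0\,\bigl(U+m_2,\ \ m_3,\ \ m_4,\ \ -V-m_2,\ \ U+V+m_2\bigr) \tag{6}$$
*is a quintuple of polynomials with integer coefficients, and it parametrizes the Pythagorean quintuples. The values $y_0=\pm1$ suffice.*

*Proof.* First let $a=A(s)$ and $e=B(t)$ with $s,t$ arbitrary, and define $U,V,m_1,\ldots,m_4$ as in the statement. These are quadratic forms in $(s,t)$. They take integer values on $\mathbb Z^8$: we have $a\in H$ and $e\in D$, and the element $\bar ae$ of $H$ has even norm, so it lies in $L$. An integer-valued quadratic form $Q$ has integer coefficients, since these are the numbers $Q(f)$ and $Q(f+f')-Q(f)-Q(f')$ for distinct standard basis vectors $f,f'$. Substituting $(s,t)=(zr,Sr)$, we see that (6) has integer coefficients.

Next, $\bar a(ai+e)=Ui+\bar ae$. Also $\langle ai,e\rangle=\operatorname{Re}(-i\,\bar ae)=m_2$, so $N(ai+e)=U+2m_2+2V$. Since $m_1=s\cdot t$ by (5), we obtain
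$$F(a,ai+e)=\bigl(s\cdot t,\ \ U+m_2,\ \ m_3,\ \ m_4,\ \ -V-m_2,\ \ U+V+m_2\bigr). \tag{7}$$
For $(s,t)=(zr,Sr)$ the first entry vanishes identically, so (6) satisfies (1).

Conversely, let $(x_1,\ldots,x_5)$ be a Pythagorean quintuple. By Theorem 2,
$$(0,x_1,\ldots,x_5)=\pm F(a,b)$$
with $a,b\in L$ and $N(a)+N(b)$ even. Then $e=b-ai$ lies in $L$ and has even norm $N(a)+N(b)-2\langle ai,b\rangle$. By (5), $a=A(s)$ and $e=B(t)$ for some $s,t\in\mathbb Z^4$, and (7) shows that $s\cdot t=0$. Proposition 3 now supplies $z$, $r$ and $S$. ∎

**Remark.** Polynomials with integer coefficients are integer-valued, and unused parameters may be added. So Theorem 3 includes the existence of an integer-valued parametrization in 14 parameters. It also settles the question raised just before Theorem 3 of [FV2]. Up to a sign, the shape of (6) extends Dickson's rule for triples: $(U+m,\,V+m,\,U+V+m)$ is Pythagorean when $m^2=2UV$ [D2, Chapter IV].

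## 4. Descartes quadruples

A Descartes quadruple is an integer solution of
$$2(\kappa_1^2+\kappa_2^2+\kappa_3^2+\kappa_4^2)=(\kappa_1+\kappa_2+\kappa_3+\kappa_4)^2, \tag{8}$$
the equation satisfied by the curvatures of four mutually tangent circles. Its connection with Pythagorean quadruples appears in [GLMWY, Lemma 2.1]. The change of variables below is the one used in [FV2].

**Theorem 4.** *Let $a=y_1+y_2i$, $b=y_3+y_4i$ and $w=y_1y_4-y_2y_3$. The Descartes quadruples are parametrized by the following polynomials with integer coefficients in 5 parameters:*
$$y_0\bigl(N(a-b)+w,\ \ N(a)+w,\ \ N(b)+w,\ \ -w\bigr).$$

*Proof.* Substitute
$$(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(u+v-2x_1+x_2,\ \ u+x_2,\ \ v+x_2,\ \ -x_2).$$
As $(x_1,x_2,u,v)$ runs through $\mathbb Z^4$, this gives all integer quadruples with even sum, and every integer solution of (8) has even sum. The left side of (8) minus the right side becomes $4(x_1^2+x_2^2-uv)$. By Proposition 1, this vanishes exactly when $(x_1+x_2i,u,v)=y_0P(a,b)$ for some $y_0\in\mathbb Z$ and $a,b\in\mathbb Z[i]$. In that case $x_2=y_0w$ and $u+v-2x_1=y_0N(a-b)$, which gives the formula. ∎
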